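\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\F}{\mathcal{F}_{v,w}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Heps}{\mathcal{H}_{\alpha,T}^{\varepsilon}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted K-stability for non-compact toric manifolds]{A short proof of weighted K-stability for non-compact toric manifolds}
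\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cifarelli proved that if a non-compact toric manifold carries a $(v,w)$-cscK metric, with exponentially decaying weights and subject to four asymptotic conditions, then its moment polyhedron $P$ is K-stable. We give a short proof, which consists of the divergence theorem for a compactly supported test function followed by one limit. The four conditions are replaced by the finiteness of a single integral. As an application, we show that with no asymptotic condition on the metric, $P$ is K-stable as soon as the weighted Futaki invariant vanishes on the affine-linear functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a K\"ahler manifold with a hamiltonian action of a torus $\T$, and let $v>0$ and $w$ be functions on the image of the moment map. Lahdili \cite{Lahdili} associated to these data the \emph{$(v,w)$-cscK equation} $\Scal_v(\omega)=w$. It includes the equations for extremal metrics and for K\"ahler--Ricci solitons. It also arises on the fiber when one looks for canonical metrics on a fibration by the Calabi Ansatz or its generalizations \cite{ACGT,AJL}.

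When $M$ is toric, the moment image is a polyhedron $P$, and the obstruction to solving the equation is expressed by the \emph{weighted Futaki invariant}
\begin{equation}\label{futaki}
 \F(f)=2\int_{\p P}fv\,d\sigma-\int_P fw\,dx .
\end{equation}
One calls $P$ \emph{K-stable} if $\F(f)\geq0$ for all convex piecewise-linear $f$, with equality exactly when $f$ is affine-linear on $P$. For compact $M$, this functional goes back to Donaldson \cite{Don}, and Zhou--Zhu \cite{ZZ} showed that an extremal metric forces K-stability. Cifarelli \cite{Cif} extended their theorem to the weighted equation on unbounded polyhedra. More recently, Cifarelli--Esparza \cite{CE} and Esparza--Zhang \cite{EZ} proved K-polystability of non-compact shrinking K\"ahler--Ricci solitons without a toric hypothesis. Those results concern the soliton equation, and do not treat general weights.

\subsection{Results}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{Cif}. The class $\W(P)$ of weights and the class $\Heps$ of metrics are recalled in Section \ref{sec-prelim}.

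\begin{theorem}[{\cite[Theorem 1.1]{Cif}}]\label{thm-main}
Let $P$ be a Delzant polyhedron with associated toric manifold $M$, and let $(v,w)\in\W(P)$. If there is a $(v,w)$-cscK metric $\omega\in\Heps$ on $M$, then $P$ is $(v,w)$ K-stable.
\end{theorem}

We prove it under weaker hypotheses. Of the weights we ask only that $\F$ be defined on functions of linear growth, that is,
\begin{equation}\label{moments}
 \int_{\p P}(1+|x|)\,v\,d\sigma+\int_P(1+|x|)\,|w|\,dx<\infty .
\end{equation}
As in \cite{Cif}, we work with \emph{AK metrics}, meaning that some component of the moment map is proper and bounded below. We write $\bH$ for the Gram matrix of the vector fields generating the action.

\begin{theorem}\label{thm-general}
Let $v>0$ and $w$ be smooth functions on $\overline P$ satisfying \eqref{moments}, and let $\omega$ be an AK $(v,w)$-cscK metric with moment polyhedron $P$. If
\begin{equation}\label{L1}
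 \int_P v\tr\bH\,dx<\infty,
\end{equation}
then $P$ is $(v,w)$ K-stable.
\end{theorem}

The proof in \cite{Cif} has two stages. The first is an integration by parts formula for convex functions which may be singular along $\p P$ and grow at infinity \cite[Lemmas 3.5, 3.7, 3.9, 3.10 and Corollary 3.11]{Cif}. For this, $P$ is exhausted both by parallel interior polyhedra and by half-spaces, and the boundary terms are estimated using bounds on $\bH$ and its first two derivatives. The second stage follows \cite{ZZ}. One cuts $P$ into the regions where $f$ is affine-linear, integrates by parts on each, and matches the terms along the creases \cite[Proposition 3.14]{Cif}.

We avoid both stages by mollifying $f$ at scale $1/k$ and cutting it off at scale $k$. The result is smooth and compactly supported, so the divergence theorem applies on $P$ itself. Its hessian is bounded below by $-C/k$, so the only error is $C/k$ times the integral \eqref{L1}. There are no boundary terms to estimate, no creases, and no assumptions on the derivatives of $\bH$ or of the weights. The same argument shows that \eqref{L1} is needed only to handle the affine-linear functions.

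\begin{corollary}\label{cor-main}
Let $v,w,\omega$ be as in Theorem \ref{thm-general}, but do not assume \eqref{L1}. Then $P$ is $(v,w)$ K-stable if and only if $\F$ vanishes on the affine-linear functions.
\end{corollary}

The individual tools are standard. Lemma \ref{lem-stokes} is the weighted form of the elementary, smooth case of Donaldson's formula \cite[Lemma 3.3.5]{Don}; see also \cite{Apostolov}. On compact polytopes, Chen--Li--Sheng \cite{CLS} use mollification, and use the interior positivity of $\bH$ to show that a limit of convex functions is affine-linear. Our treatment of the equality case is a distributional version of their idea. Comparing two measures whose difference is the double divergence of a matrix field is also familiar in optimal transport, in connection with the convex order \cite{BB}, and the convex order is applied to K-stability of polytopes in \cite{Tensor}. Our contribution is the observation that these tools suffice on an unbounded polyhedron. The separate results of \cite{Cif} on uniform stability and the Mabuchi energy are not treated here.

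\section{Background}

This section fixes notation and recalls the usual description of a toric metric on its moment polyhedron. None of it involves the behavior of the metric at infinity.

\subsection{Polyhedra and toric varieties}

Let $\T$ be a real $n$-torus. A basis $Y_1,\dots,Y_n$ of its lattice identifies the Lie algebra and its dual with $\R^n$, which we equip with the Euclidean inner product and Lebesgue measure $dx$. Let
\[
 \overline P=\{x\in\R^n \mid L_a(x):=\langle\nu_a,x\rangle+c_a\geq0,\ a=1,\dots,N\}
\]
be a polyhedron with nonempty interior $P$, where the $\nu_a\in\Z^n$ are the primitive inner normals of the facets. It is \emph{Delzant} if it has a vertex, and the normals of the facets through each vertex form a basis of $\Z^n$. It then determines a toric manifold $M$. On a facet with inner normal $\nu$, the measure $d\sigma$ is $|\nu|^{-1}$ times the Euclidean surface measure.

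\subsection{K\"ahler metrics}

An \emph{AK metric} on $M$ is a $\T$-invariant K\"ahler metric $(g,\omega)$ with a moment map $\mu$, some component of which is proper and bounded below. The image of $\mu$ is a Delzant polyhedron \cite{CifUniq}. Throughout, as in Theorem \ref{thm-main}, this image is $\overline P$. The invariant functions $g(Y_i,Y_j)$ descend to a symmetric matrix $\bH=(H_{ij})$ of functions on $\overline P$.

\begin{prop}[{\cite[Proposition 1]{ACGT}, \cite[Proposition 2.17]{CifUniq}}]\label{prop-boundary}
The matrix $\bH$ is smooth on $\overline P$ and positive-definite on $P$. Along a facet with primitive inner normal $\nu$,
\begin{equation}\label{bc}
 \bH\nu=0,\qquad \nabla\langle\bH\nu,\nu\rangle=2\nu .
\end{equation}
\end{prop}

The conditions \eqref{bc} express the smoothness of $g$ across the divisor lying over the facet. The Killing field generated by $\nu$ vanishes on this divisor and rotates its normal planes at unit speed. At distance $s$ from the divisor, its squared length is therefore $s^2+O(s^3)$, while its hamiltonian is $s^2/2+O(s^3)$ up to a constant.

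\subsection{The $v$-scalar curvature}

From now on we sum over repeated indices, and subscripts on scalar functions denote partial derivatives. For a smooth function $v>0$ on $\overline P$, the $v$-scalar curvature of \cite{Lahdili} is
\[
 \Scal_v(\omega)=v\Scal(\omega)+2\Delta_\omega v+H_{ij}v_{ij}.
\]
In moment coordinates, $\Delta_\omega v=-\p_j(H_{ij}v_i)$, and Abreu's formula \cite{Abreu} gives $\Scal(\omega)=-\p_i\p_jH_{ij}$. Thus $\Scal_v(\omega)=-\p_i\p_j(vH_{ij})$, and the $(v,w)$-cscK equation reads
\begin{equation}\label{abreu}
 \p_i\p_jA_{ij}=-w,\qquad\text{where } A:=v\bH .
\end{equation}

\section{Weighted stability}

\subsection{Preliminaries}\label{sec-prelim}

We first recall the hypotheses of Theorem \ref{thm-main} from \cite[Definitions 3.2 and 3.4]{Cif}. A pair $(v,w)$ lies in $\W(P)$ if, for some $C,c,\beta^*>0$,
\begin{equation}\label{W}
 0<v\leq Ce^{-c|x|},\qquad |w|\leq Cv^{\beta^*},
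\end{equation}
and each derivative of $v$, respectively $w$, is $O(v)$, respectively $O(v^{\beta^*})$. For $0\leq\varepsilon<\min\{\beta^*,\frac12\}$, an AK metric in the class $\alpha$ lies in $\Heps$ if
\begin{equation}\label{Heps}
 \sup_P v^{\varepsilon}\|\bH\|^2<\infty
\end{equation}
and three further conditions hold. These bound the first derivatives of $\bH$, its second derivatives near $\p P$, and the symplectic potential. We use only \eqref{W} and \eqref{Heps}.

\begin{definition}
A \emph{convex piecewise-linear} function is the maximum of finitely many affine-linear functions on $\R^n$. The polyhedron $P$ is \emph{$(v,w)$ K-stable} if every such $f$ satisfies $\F(f)\geq0$, with equality if and only if $f|_P$ is affine-linear.
\end{definition}

For the rest of the paper, $(v,w)$ satisfies \eqref{moments}, $\omega$ is an AK $(v,w)$-cscK metric, and $A=v\bH$. For symmetric matrices we write $\langle S,S'\rangle=\tr(SS')$, which is nonnegative when $S,S'\geq0$.

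\subsection{Test functions and K-stability}

\begin{lemma}\label{lem-stokes}
For every $\varphi\in C_c^\infty(\R^n)$,
\[
 \F(\varphi)=\int_P\langle A,\Hess\varphi\rangle\,dx .
\]
\end{lemma}

\begin{proof}
The vector field $X$ with components $X^j=A_{ij}\varphi_i-\varphi\,\p_iA_{ij}$ is smooth and compactly supported on $\overline P$. By \eqref{abreu},
\[
 \dv X=\langle A,\Hess\varphi\rangle+w\varphi .
\]
Consider a facet with inner normal $\nu$. By \eqref{bc}, the vector field $A\nu$ vanishes on it, and hence so do its tangential derivatives. On the facet we therefore have
\[
 \dv(A\nu)=|\nu|^{-2}\,\p_\nu\langle A\nu,\nu\rangle=2v,
 \qquad
 \langle X,\nu\rangle=\langle A\nu,\nabla\varphi\rangle-\varphi\dv(A\nu)=-2v\varphi .
\]
So the outward flux of $X$ through $\p P$ is $2\int_{\p P}\varphi v\,d\sigma$, and the lemma follows from the divergence theorem.
\end{proof}

The next inequality gives both the sign of $\F$ and the equality case.

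\begin{prop}\label{prop-key}
Assume \eqref{L1}. Let $f:\R^n\to\R$ be convex and Lipschitz, and let $B\leq A$ be a smooth field of symmetric matrices with compact support in $P$. Then
\begin{equation}\label{key}
 \F(f)\geq\int_P f\,\p_i\p_jB_{ij}\,dx .
\end{equation}
\end{prop}

\begin{proof}
Below, $C$ denotes constants independent of $k\geq1$. Let $f_k$ be the convolution of $f$ with a nonnegative mollifier supported in $\{|x|\leq1/k\}$. Then $f_k$ is smooth and convex, $f_k\to f$ uniformly, and
\[
 |\nabla f_k|\leq C,\qquad |f_k|\leq C(1+|x|).
\]
Fix a smooth $\chi:\R^n\to[0,1]$ with $\chi=1$ for $|x|\leq1$ and $\chi=0$ for $|x|\geq2$, and put $\chi_k(x)=\chi(x/k)$. Then $\Hess(\chi_kf_k)=\chi_k\Hess f_k+E_k$, where
\[
 E_k=d\chi_k\otimes df_k+df_k\otimes d\chi_k+f_k\Hess\chi_k .
\]
This matrix is supported in $\{k\leq|x|\leq2k\}$. There $|d\chi_k|\leq C/k$, $\|\Hess\chi_k\|\leq C/k^2$ and $|f_k|\leq Ck$. Hence $E_k\geq-(C/k)\Id$.

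For large $k$ we have $\chi_k=1$ on the support of $B$, so that $\chi_kA\geq B$ on all of $P$. Since $\Hess f_k\geq0$ and $A\geq0$, Lemma \ref{lem-stokes} gives
\begin{align*}
 \F(\chi_kf_k)&=\int_P\langle\chi_kA,\Hess f_k\rangle\,dx+\int_P\langle A,E_k\rangle\,dx\\
 &\geq\int_P\langle B,\Hess f_k\rangle\,dx-\frac Ck\int_P\tr A\,dx\\
 &=\int_P f_k\,\p_i\p_jB_{ij}\,dx-\frac Ck\int_P\tr A\,dx .
\end{align*}
Let $k\to\infty$. The left-hand side tends to $\F(f)$ by \eqref{moments} and dominated convergence, and the last term tends to zero by \eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
A convex piecewise-linear function $f$ is Lipschitz, so \eqref{key} with $B=0$ gives $\F(f)\geq0$. Applying this to $\pm\ell$ shows that $\F(\ell)=0$ for every affine-linear $\ell$.

Conversely, suppose that $\F(f)=0$, and let $B$ be any smooth field of symmetric matrices with compact support in $P$. Since $A$ is positive-definite on $P$, we have $\pm tB\leq A$ for small $t>0$. Then \eqref{key} forces $\int_Pf\,\p_i\p_jB_{ij}\,dx=0$. Thus all second derivatives of $f$ vanish on $P$ in the sense of distributions, and $f|_P$ is affine-linear.
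\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{W} and \eqref{Heps}, the functions $v$, $|w|$ and $v\tr\bH\leq Cv^{1-\varepsilon/2}$ all decay exponentially. So \eqref{moments} and \eqref{L1} hold, and Theorem \ref{thm-general} applies.
\end{proof}

\subsection{Nonexistence}

It remains to prove Corollary \ref{cor-main}, which is not needed for the two theorems. The idea is to tilt and truncate $f$ so that the cutoff has no effect. In dimension one, this produces test functions like the functions $\max\{x_0-x,0\}$ of \cite[Section 3.5]{Cif}.

\begin{proof}[Proof of Corollary \ref{cor-main}]
K-stability includes the vanishing of $\F$ on the affine-linear functions. Conversely, assume this vanishing. By the proof of Theorem \ref{thm-general}, it is enough to establish \eqref{key} for all $f$ and $B$ as in Proposition \ref{prop-key}.

Let $\ell$ be the sum of the $n$ functions $L_a$ which vanish at a chosen vertex. They are nonnegative on $\overline P$ and their gradients form a basis, so $\ell\geq c|x|-C$ on $\overline P$ for some $c>0$. For a large constant $m$, the Lipschitz function $h=f-m\ell$ then tends to $-\infty$ as $|x|\to\infty$ within distance $1$ of $P$.

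Fix $t>0$ and put $h^t=\max\{h+t,0\}$. This function is convex and Lipschitz, and its mollifications vanish on $P$ outside a ball independent of $k$. In the proof of Proposition \ref{prop-key} applied to $h^t$, we therefore have $E_k=0$ on $P$ for large $k$. So \eqref{key} holds for $h^t$ without assuming \eqref{L1}.

For large $t$, the difference $h^t-f$ is affine-linear near the support of $B$. Using $\F(1)=0$, we obtain
\[
 \F(\max\{h,-t\})=\F(h^t)\geq\int_Ph^t\,\p_i\p_jB_{ij}\,dx=\int_Pf\,\p_i\p_jB_{ij}\,dx .
\]
As $t\to\infty$, the left-hand side tends to $\F(h)=\F(f)$ by dominated convergence.
\end{proof}

\begin{example}
On the quadrant $\overline P=[-1,\infty)^2$, Cifarelli constructs exponentially decaying weights for which $\F$ vanishes on the affine-linear functions but is negative on a convex piecewise-linear function \cite[Proposition 3.16 and Example 3.17]{Cif}. The conclusion drawn there is that $\C^2$ has no $(v,w)$-cscK metric in $\Heps$. By Corollary \ref{cor-main}, it has no AK $(v,w)$-cscK metric with this moment image at all, whatever the behavior at infinity.
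\end{example}

\end{document}
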